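\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{Nonnegative real second order operators are\\ weakly sums of hermitian squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
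Let $c$ be a nonnegative differential operator of order at most two on
$\R^d$ with real polynomial coefficients. With no assumption of
ellipticity or strict positivity, we show that $\sum_i s_i c s_i$ is a
sum of hermitian squares in the Weyl algebra for suitable nonzero
polynomials $s_i$. This is a partial answer, valid in every dimension,
to Schm\"udgen's form of Hilbert's seventeenth problem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By Artin's theorem \cite{artin}, a nonnegative polynomial becomes a sum
of squares after multiplication by a nonzero square. It is an open
problem whether the same holds in the Weyl algebra $\WW(d)$ of
differential operators on $\R^d$ with polynomial coefficients: if
$c\in\WW(d)$ is nonnegative on test functions, is $s^*cs$ a sum of
hermitian squares for some $s\neq0$? See \cite[Sec.~4.1]{schm:survey}
and \cite[Problem~1]{savchuk.schm}. Schm\"udgen proved this for strictly
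positive operators under ellipticity conditions
\cite{schm:weyl,schm:fractions}, see also \cite{cimpric}. In this paper
we treat all real operators of order at most two, however degenerate.

More precisely, for such an operator we find nonzero polynomials
$s_1,\dots,s_n$ such that $\sum_i s_ics_i$ is a sum of hermitian
squares. For operators of order zero this is Artin's theorem. The
identity comes from a rational certificate that exists if and only if
$c$ is nonnegative outside an algebraic hypersurface
(Theorem~\ref{thm:main}). The result falls short of the full problem in
two respects. It does not cover complex coefficients or higher order,
and it uses finitely many denominators where the problem asks for one.

The main ingredient is a substitute for the Artin--Lang specialization
theorem. In Artin's proof, an ordering of the function field is turned
into a real point. Here it has to be turned into a test function, and
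since $c$ may be degenerate, this function must follow the leaves of a
foliation that is in general transcendental. We show that vector fields
which are small at an ordering always have almost invariant test
functions near it (Theorem~\ref{thm:real}).

For a single vector field, the passage from formal to true solutions
goes back to Turrittin and Sibuya \cite{turrittin,sibuya}, and Le~Gal and
Sanz \cite{legal.sanz} carried it out for formal invariant curves in any
dimension. We need it for several noncommuting vector fields along an
arbitrary real valuation. The required regular models play the part that
local uniformization plays for line foliations in dimension three
\cite{crs}. The notions of small and bounded (monotone) derivation come
from valued differential algebra \cite{scanlon,adh}. Proving positivity
through a Riccati inequality is classical, as in the
Allegretto--Piepenbrink theory; the point here is that rational solutions
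suffice.

Section~\ref{sec:def} gives the definitions and states the results.
Section~\ref{sec:bounded} contains the algebraic constructions for
bounded derivations, and Section~\ref{sec:test} uses them to build the
test functions. Section~\ref{sec:proof} deduces the main theorem.

\section{Definitions and the main theorem}
\label{sec:def}

We write $q=(q_1,\dots,q_d)$ for the coordinates on $\R^d$ and $a^*$ for
the formal adjoint of a differential operator $a$. A \textbf{sum of
hermitian squares} is a finite sum $\sum a_j^*a_j$. We call $c=c^*$
\textbf{generically nonnegative} if there is a nonzero polynomial $h$
such that $\langle c\psi,\psi\rangle\geq0$ for all
$\psi\in C_c^\infty(\{h\neq0\})$.

\begin{theorem}
\label{thm:main}
Let $c=c^*\in\WW(d)$ have real coefficients and order at most two. The
following are equivalent.
\begin{enumerate}
\item[(i)] The operator $c$ is generically nonnegative.
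\item[(ii)] There are decompositions
\begin{equation}
\label{eq:cert}
c=\sum\nolimits_j a_{ij}^*a_{ij}+w_i,\qquad i=1,\dots,n,
\end{equation}
with $n\ge1$, $w_i\in\R(q)$ and operators $a_{ij}$ of order at most one
over $\R(q)$, and there are nonzero $s_i\in\R[q]$, such that
$\sum_i s_i^2w_i$ is a sum of squares in $\R(q)$.
\end{enumerate}
In this case the $s_i$ can be chosen so that $\sum_i s_ics_i$ is a sum
of hermitian squares in $\WW(d)$.
\end{theorem}

A \textbf{Baer ordering} of the skew field of fractions of $\WW(d)$ is a
set $P$ of hermitian elements such that $1\in P$, $P+P\subseteq P$,
$s^*Ps\subseteq P$ for all $s$, $P\cap-P=\{0\}$, and every hermitian
element lies in $P\cup-P$. If $-c\in P$ in the theorem, then
$\sum s_ics_i\in P\cap-P$, which forces $c=0$. So we have the following.

\begin{corollary}
A nonzero operator satisfying the conditions of Theorem~\ref{thm:main}
is positive in every Baer ordering.
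\end{corollary}

Let $\kk$ be a real closed field of finite transcendence degree $e$ over
$\R$. All derivations will be $\R$-linear. An element of $\kk$ is
\textbf{finite} if it lies between two real numbers, and a derivation is
\textbf{small} if it maps finite elements to infinitesimals. Smallness
passes from an ordered field to its real closure
\cite[Prop.~6.2.1]{adh}.

Fix a transcendence basis of $\kk$. A \textbf{neighbourhood} for $\kk$ is
an open semialgebraic subset of $\R^e$ whose defining conditions are
satisfied by this basis. Finitely many elements and derivations of $\kk$
are represented by Nash functions and vector fields on some
neighbourhood. A first order statement about them that holds in $\kk$
holds at every point of a smaller neighbourhood, and a change of basis
is a Nash diffeomorphism of neighbourhoods \cite[Ch.~7,~8]{bcr}. For a
vector field $\xi$ we put $D_\xi=\xi+\frac12\dv\xi$. This is the Lie
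derivative on half-densities, and $D_\xi^*=-D_\xi$.

\begin{theorem}
\label{thm:real}
Let $\xi_1,\dots,\xi_m$ be small derivations of $\kk$, defined on a
neighbourhood $U$. For every $\varepsilon>0$ there is a nonzero
$\psi\in C_c^\infty(U)$ with
$\|D_{\xi_j}\psi\|_{L^2}\leq\varepsilon\|\psi\|_{L^2}$ for all $j$.
\end{theorem}

\begin{remark}
Smallness does not control nearby trajectories. Order $\R(x,u,y)$ by
embedding it in $\R(u)((x))$ through the divergent series
$y=\sum_nx^{2n}\partial_u^n(1/u)$. The vector field
$\xi=x\partial_u+x^{-1}(y-1/u)\partial_y$ acts there as $x\partial_u$, so
it is small. Yet its trajectories separate at the rate $1/x$, so only an
exponentially thin set of initial values follows the series for unit
time.
\end{remark}

\section{Constructing models for bounded derivations}
\label{sec:bounded}

In this section fields carry a nonarchimedean absolute value $|\cdot|$
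that is trivial on $\R$. The valuation ring is $\OO$, and a bar denotes
residues. On a real closed field, $\OO$ is assumed convex. We put
$\|\xi\|=\sup_{f\ne0}|\xi f|/|f|$ and call $\xi$ \textbf{bounded} if
$\|\xi\|\leq1$. We use the following fact:
\begin{equation}
\label{eq:ext}
\text{the norm of a derivation is unchanged by algebraic extension.}
\end{equation}
Indeed, boundedness is preserved \cite[Cor.~6.3.10]{adh}, and one can
rescale the derivation after adjoining a transcendental constant of any
prescribed absolute value.

The first lemma combines the cyclic vector estimate of Christol and Dwork
\cite{christol.dwork} with Fliess's generating series \cite{fliess}.

\begin{lemma}
\label{lem:lattice}
Let $\kk$ have divisible value group, and let $\xi_1,\dots,\xi_m$ be
bounded. Let $\nabla_j$ be additive operators on a finite dimensional
$\kk$-space $M$ with $\nabla_j(fv)=(\xi_jf)v+f\nabla_jv$. Write
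$\nabla_I$ for their products, indexed by words $I$.
\begin{enumerate}
\item[(a)] If the coordinates of the vectors $\nabla_Iv$ are uniformly
bounded, these vectors span a finitely generated $\OO$-module.
\item[(b)] If $A_j$ is the matrix of $\nabla_j$, then
$\max(1,|A_1|,\dots,|A_m|)$ attains a minimum over all bases of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin indeterminates $a_j^{(i)}$ of weight $i\geq0$ and put
\[
\nabla=\sum_ja_j^{(0)}\nabla_j+
\sum_{i,j}a_j^{(i+1)}\frac{\partial}{\partial a_j^{(i)}}.
\]
Then $\nabla^nv=\sum_IP_{n,I}(a)\nabla_Iv$, where $P_{n,I}$ has integer
coefficients, degree $|I|$ and weight $n-|I|$. It is the $n$-th
derivative at $0$ of the iterated integral, indexed by $I$, of inputs
with derivatives $a_j^{(i)}$. Iterated integrals are linearly independent
\cite{fliess}. Hence each $\nabla_Iv$ is a rational combination of
coefficients of monomials of degree $|I|$ in the $\nabla^nv$.

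For $s\geq1$, give $\kk(a)$ the Gauss norm with $|a_j^{(i)}|_s=s^i$. The
derivation underlying $\nabla$ has norm at most $s$. Let
$\nabla^pv=\sum_{i<p}b_i\nabla^iv$ be the first linear relation over
$\kk(a)$, and consider the condition
\begin{equation}
\label{eq:Cs}
|b_i|_s\leq s^{p-i}\qquad(0\le i<p).
\end{equation}
Suppose it fails, so that $\rho=\max|b_i|_s^{1/(p-i)}>s$. Use the maximum
norm in which $\nabla^iv$ has size $\rho^i$ for $i<p$. The $n$-th power
of the companion matrix sends $v$ to a vector of size $\rho^n$, and
$\nabla^nv$ differs from that vector by a smaller one. Consequently a
bound $|\nabla_Iv|=O(s^{|I|})$ implies \eqref{eq:Cs}.

Conversely, let \eqref{eq:Cs} hold with $s=|\mu|$, $\mu\in\kk$. By
induction, $\nabla^nv=\sum_{i<p}b_{n,i}\nabla^iv$ with
$|b_{n,i}|_s\leq s^{n-i}$. Taking coefficients of monomials, we see that
every $\mu^{-|I|}\nabla_Iv$ lies in the $\OO$-span of those with $|I|<p$.
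The case $\mu=1$ proves (a).

Let $s_0$ be the infimum in (b). By continuity, \eqref{eq:Cs} holds at
$s_0$ for all $v$ in a basis. If $s_0\notin|\kk^\times|$, it also holds
near $s_0$, because the functions $|b_i|_s$ are piecewise monomial and
the value group is divisible. So it holds for some $s=|\mu|\leq s_0$.
The vectors $\mu^{-|I|}\nabla_Iv$ then span a lattice stable under all
$\mu^{-1}\nabla_j$, which proves (b).
\end{proof}

Next comes a version of Turrittin's decomposition \cite{turrittin}, see
also \cite[Ch.~6]{kedlaya}.

\begin{lemma}
\label{lem:turrittin}
Let $\kk$ be real closed and complete. Let $\eta_1,\dots,\eta_r$ be
bounded, with $[\eta_i,\eta_j]=\sum c_{ij}^k\eta_k$ and
$c_{ij}^k\in\OO$. Suppose that the operators $\nabla_i=\eta_i-A_i$
satisfy the same relations. Then in a suitable basis the $A_i$ are block
diagonal, and the symmetric part of the $l$-th block is congruent modulo
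$\OO$ to a scalar $\lambda_{l,i}$. Each form $\lambda_l$ is closed, that
is, $\eta_i\lambda_{l,j}-\eta_j\lambda_{l,i}=\sum c_{ij}^k\lambda_{l,k}$.
\end{lemma}

\begin{proof}
We first show over $\kk(\im)$, by induction on the rank, that the module
is a sum of blocks whose matrices are scalar modulo $\OO$. The traces of
the $A_i$ form a closed form. After subtracting a multiple of it, the
traces vanish in one basis and so lie in $\OO$ in every basis. Take a
basis realizing the minimum $|\mu|$ of Lemma~\ref{lem:lattice}(b). If
$|\mu|=1$ we are done.

Otherwise the residues of the $A_i/\mu$ are traceless, and they commute
by flatness. If all were nilpotent, we could triangularize them and
decrease the minimum by a slight diagonal rescaling. So the residue of
$A_1/\mu$, say, splits into two blocks with disjoint spectra. Since
$\|\eta_1\|<|\mu|$, successive approximation makes
$A_1=A_1'\oplus A_1''$. Let $B_j$ be the upper right block of $A_j$.
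Flatness gives
\[
|\mu||B_j|=|A_1'B_j-B_jA_1''|\leq\max\nolimits_k|B_k|.
\]
Hence all $B_j$ vanish, and likewise the lower left blocks. This
completes the induction.

Group the blocks by their scalars $\lambda$ modulo $\OO$. The resulting
summand $M_\lambda$ consists of the vectors whose images under all words
in the $\nabla_i+\lambda_i$ stay bounded. So complex conjugation permutes
the summands. If it fixes $M_\lambda$, we can take $\lambda$ real, and
Lemma~\ref{lem:lattice}(a) provides a suitable real basis. For a
conjugate pair we take real and imaginary parts of a basis, and
$\operatorname{Im}\lambda$ contributes a skew matrix. Finally we let
$\lambda_l$ be the normalized trace of the $l$-th real block, which is
closed.
\end{proof}

\begin{proposition}
\label{prop:model}
Let $\kk$ be real closed of finite transcendence degree over $\R$, and
suppose that all its derivations have finite norm. Let $\Xi$ be a finite
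set of bounded derivations. Then every finite subset of $\OO$ lies in a
finitely generated $\Xi$-stable subalgebra of $\OO$.
\end{proposition}

\begin{proof}
Taking real and imaginary parts, it suffices to prove this for an
algebraically closed field $\KK$ over $\C$. We use induction on its
transcendence degree $n$, the case $n=0$ being trivial.

Call $g\in\OO$ \emph{$\Xi$-regular} if it lies in such a subalgebra.
Regular elements form a ring. It contains the inverses of its elements
of absolute value $1$. It also contains any root $g\in\OO$ of a
polynomial $P$ with regular coefficients such that $|P'(g)|=1$; we call
this a Hensel root. If each $\xi\in\Xi$ is a combination of derivations
from a finite set $\Xi^+$ with $\Xi^+$-regular coefficients, then
$\Xi^+$-regular elements are $\Xi$-regular. Fix $g\in\OO$.

\emph{Step 1: coordinates.} Choose a family $x^0$ lifting a
transcendence basis of the residue field and a $\Q$-basis of the value
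group, and let $\KK_0$ be the algebraic closure of $\C(x^0)$. It has the
same residue field and value group as $\KK$. The derivations
$x_i^0\partial/\partial x_i^0$ are bounded on $\KK_0$ by \eqref{eq:ext}.

Consider the forms $d\log x_i^0$, $dg$, the differentials of a
transcendence basis contained in $\OO$, and all their iterated Lie
derivatives along $\Xi$. Apart from the $d\log x_i^0$, all are of the
form $df$ with $f\in\OO$. They are uniformly bounded because derivations
have finite norm. By Lemma~\ref{lem:lattice}(a) they span a lattice
$\Lambda$, and some of them form a basis. Since $df$ is a unit times
$d\log f$ or $d\log(1+f)$, we get a basis $d\log x_1,\dots,d\log x_n$.
Put $\theta_j=x_j\partial/\partial x_j$, and write
$\xi=\sum F_{\xi,j}\theta_j$ for $\xi\in\Xi$. The finite set
$S=\{g\}\cup\{F_{\xi,j}\}$ lies in $\OO$, and $dS\subseteq\Lambda$. Thus
\begin{equation}
\label{eq:lip}
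|\theta_jf|\leq1\quad(f\in S),\qquad
|\theta_jf|\leq|f|\quad(f\in\KK_0).
\end{equation}

Let $\kappa=\max\|\theta_j\|\geq1$. If $\kappa=1$, the absolute value of
a polynomial in $x$ is the largest absolute value of its monomials,
since these are extracted by polynomials in the $\theta_j$. The valuation
ring of $\C(x^\Q)$ therefore consists of $\theta$-regular elements. So
does $\OO$, which is its strict henselization because the value group is
divisible and the residue characteristic is zero. This settles the case
$\kappa=1$.

Assume $\kappa>1$. Every $f\neq0$ has some $f_0\in\KK_0$ with
$|f-f_0|<|f|$, so
\begin{equation}
\label{eq:strict}
|\theta_jf|<\kappa|f|\qquad(f\neq0).
\end{equation}

\emph{Step 2: Taylor series.} Let $f\in\KK$ have minimal polynomial
$P(x,Y)\in\C[x,Y]$, and let $\Delta(x)$ be the resultant of $P$ and
$\partial_YP$. By \eqref{eq:strict} there is $\rho>1/\kappa$ such that
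the constant term of $\Delta(x(1+h))$ strictly dominates on the polydisc
$|h_j|\leq\rho$. Let $|\cdot|_\rho$ be the corresponding Gauss norm on
$\C(x)$. It majorizes $|\cdot|$ on $\C[x,1/\Delta]$.

The coordinates of $\partial^\alpha f$ in the basis $1,f,f^2,\dots$ over
$\C(x)$ lie in this ring, and they are traces of $\partial^\alpha f$
times fixed elements. For $|\cdot|_\rho$, the derivation
$\partial/\partial x_j$ has norm at most $1/(\rho|x_j|)$. By
\eqref{eq:ext}, the Taylor coefficients
$f_\alpha=x^\alpha\partial^\alpha f/\alpha!$ are therefore
$O(\rho^{-|\alpha|})$.

Fix $z\in\KK_0$ with $0<|z|<1$, and take a common $\rho<1$ for
$S\cup\{z\}$. For $f\in S$, \eqref{eq:lip} and \eqref{eq:strict} give
$|f_\alpha|\leq1$ if $|\alpha|=1$ and $|f_\alpha|<\kappa^{|\alpha|-1}$ if
$|\alpha|\geq2$. The same holds for $z_\alpha/z$. Hence we can choose
$\sigma\in|z|^\Q$ with $1/\kappa<\sigma<\rho$ such that
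\begin{equation}
\label{eq:taylor}
|f_\alpha|\sigma^{|\alpha|}\leq\sigma\quad(f\in S),\qquad
|z_\alpha|\sigma^{|\alpha|}\leq\sigma|z|,\qquad\alpha\neq0.
\end{equation}
Let $\mathbb D$ be the polydisc $\{x(1+h):|h_j|\leq\sigma\}$.

\emph{Step 3: a nearby point of smaller dimension.} Start with $e=n$.
Suppose that some $\theta_j$ has norm greater than $1/\sigma$ on
$\C[x_1,\dots,x_e]$, as is the case for $e=n$. Then some polynomial
$Q_e(x_1,\dots,x_e)$ has nonconstant reduction on $\mathbb D$. Replacing
it by a suitable $\theta^\beta Q_e$, we make the reduction have degree
one, and after renumbering it involves the $e$-th variable. Whenever the
first $e-1$ coordinates lie in their discs, $Q_e$ has a root in the
$e$-th disc. Moreover $|\theta_iQ_e|\leq|\theta_eQ_e|\neq0$ throughout
$\mathbb D$. Decrease $e$ by one and repeat as long as possible.

We end with $e<n$ and with $\|\theta_i\|\leq1/\sigma$ on the algebraic
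closure $\KK'$ of $\C(x')$, where $x'=(x_1,\dots,x_e)$. Solving
$Q_{e+1}=\dots=Q_n=0$ in turn gives a point $(x',a)\in\mathbb D$ with
$a_k\in\KK'$. Implicit differentiation shows that
\begin{equation}
\label{eq:slope}
|\theta_ia_k|\leq|a_k|\qquad(i\leq e<k).
\end{equation}
For $f\in S\cup\{z\}$, the value $f^\natural$ of the Taylor series at
$(x',a)$ is a root of $P(x',a,Y)$, so it lies in $\KK'$. Since
$|z^\natural|=|z|$, there is $\pi\in\KK'$ with $|\pi|=\sigma$. Define
$y_k\in\OO$ by $x_k=a_k(1+\pi y_k)$. Expanding at $(x',a)$ and using
\eqref{eq:taylor}, we get
\[
f=f^\natural+\pi G_f(y)\qquad(f\in S),
\]
where $G_f(T)$ is a power series over $\OO'=\OO\cap\KK'$ whose
coefficients tend to zero.

\emph{Step 4: induction.} For $\xi\in\Xi$, abbreviate $F_j=F_{\xi,j}$
and $G_j=G_{F_j}(y)$, and put $\xi'=\sum_{i\leq e}F_i^\natural\theta_i$.
On $\KK'$ we have $\xi'=\xi-\sum_{i\le e}G_i\pi\theta_i$. So $\xi'$ and
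the $\pi\theta_i$ are bounded derivations of $\KK'$. Extend them to $\KK$
by letting them kill $y$, and let $\Xi^+$ consist of these extensions
and the $\partial/\partial y_k$. By induction, all elements of $\OO'[y]$
are $\Xi^+$-regular.

So is $G_f(y)$. Indeed, $G_f$ is a root of
$p(T,Y)=P(x',a(1+\pi T),f^\natural+\pi Y)$. The series
$\partial_Yp(T,G_f)$ divides $\Delta$, so it is a unit of the Tate
algebra, and we can normalize $p$ so that its reduction is $1$. Take a
truncation $G^0$ of $G_f$ with error at most $|\epsilon|$, where
$\epsilon\in\KK'$ is nonzero and sufficiently small. Then
$\epsilon^{-1}p(y,G^0(y)+\epsilon Y)$ has coefficients in $\OO'[y]$, and
$(G_f(y)-G^0(y))/\epsilon$ is a Hensel root of it. In particular $g$ is
$\Xi^+$-regular.

In terms of the extended derivations,
$\xi=\xi'+\sum G_i\pi\theta_i+\sum(\xi y_k)\partial/\partial y_k$, and
\[
\xi y_k=(1+\pi y_k)\Big(\frac{F_k^\natural-\xi'a_k/a_k}{\pi}+G_k
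-\sum_{i\leq e}G_i\frac{\theta_ia_k}{a_k}\Big)
-y_k\Big(\frac{\xi'\pi}{\pi}+\sum_{i\leq e}G_i\,\theta_i\pi\Big).
\]
The first fraction lies in $\KK'$. It lies in $\OO'$ because $\xi y_k$
and, by \eqref{eq:slope}, all the other terms are in $\OO$. Thus $\xi$
has $\Xi^+$-regular coefficients, and $g$ is $\Xi$-regular.
\end{proof}

The hypothesis on norms can always be met on a dense subfield.

\begin{lemma}
\label{lem:dense}
A real closed field $\kk$ of finite transcendence degree over $\R$ has a
dense real closed subfield $\kk_1\supseteq\R$ all of whose derivations
have finite norm.
\end{lemma}

\begin{proof}
Take a dense real closed subfield $\kk_1\supseteq\R$ of minimal
transcendence degree, with basis $x_1,\dots,x_n$. Let $\kk_2$ be the real
closure of $\R(x_1,\dots,x_{n-1})$. If $\partial/\partial x_n$ had
infinite norm, then by \eqref{eq:ext} the logarithmic derivatives
$\sum_b(x_n-b)^{-1}$ of polynomials would be unbounded. Here the roots
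$b$ lie in $\kk_2(\im)$, and taking real parts shows that $x_n$ is a
limit of elements of $\kk_2$. The completion of $\kk_2$ is real closed,
so it would contain $\kk_1$. This contradicts minimality.
\end{proof}

\section{Constructing the test functions}
\label{sec:test}

Proposition~\ref{prop:model} allows us to lift real trajectories from
the residue field.

\begin{lemma}
\label{lem:flow}
Let $\kk_1$ be as in Lemma~\ref{lem:dense}, with bounded derivations
$\eta_1,\dots,\eta_r$, a finite set $S\subset\OO$ and a neighbourhood
$U_1$. There is a neighbourhood $\bar U$ for the residue field with the
following property. Let $Q$ be a closed cube centred at $0$, and let
$\bar\Phi:Q\to\bar U$ and one-forms $\vartheta^i$ be smooth, with
$d\bar\Phi=\sum\vartheta^i\bar\eta_i$. Then there are smooth maps
$\Psi_\nu:Q\to U_1$ such that $d\Psi_\nu=\sum\vartheta^i\eta_i$ on radial
vectors, and $f\circ\Psi_\nu\to\bar f\circ\bar\Phi$ in $C^\infty(Q)$ for
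all $f\in S$.
\end{lemma}

\begin{proof}
We may assume that all data are Nash on $U_1$, and that $U_1$ is a
component of $\{h\neq0\}$ for a polynomial $h$ in the coordinates $x$.
Add $\eta_ih/h$ and $\eta_ix_j/x_j$ to $S$. By
Proposition~\ref{prop:model}, $S$ is contained in a tuple
$f=(f_1,\dots,f_p)$ of elements of $\OO$ with $\eta_if=P_i(f)$, where the
$P_i$ are polynomial vector fields on $\R^p$.

Let $U_2\subseteq U_1$ be a neighbourhood on which this identity holds.
The closure of $f(U_2)$ is a finite union of sets given by nonstrict
polynomial inequalities \cite[Thm.~2.7.2]{bcr}. These inequalities pass
to residues, so the closure contains $\bar f(\bar U)$ for some $\bar U$.
Choose $p_\nu\in U_2$ with $f(p_\nu)\to\bar f(\bar\Phi(0))$.

The map $\bar f\circ\bar\Phi$ solves $dF=\sum\vartheta^iP_i(F)$. Solve
this equation along rays with initial value $f(p_\nu)$. For large $\nu$
the solution $F_\nu$ exists on $Q$, and it converges in $C^\infty$. Define
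$\Psi_\nu$ along rays with initial value $p_\nu$. If $f_a\in S$, the
analytic function $f_a(x)-F_a$ on $U_1\times\R^p$ vanishes at the initial
point, together with all its iterated derivatives along the fields
$(\eta_i,P_i)$. So it vanishes on their orbit, and
$f_a\circ\Psi_\nu=F_{\nu,a}$ as long as $\Psi_\nu$ stays in $U_1$. In
particular the logarithmic derivatives of $h$ and the $x_j$ remain
bounded, and $\Psi_\nu$ cannot leave $U_1$.
\end{proof}

We return to small derivations $\xi_1,\dots,\xi_m$ of a real closed field
$\kk$ of transcendence degree $e$. Let $\FF$ be the $\kk$-span of the
$\xi_j$ and their iterated brackets. On a small neighbourhood it is a
regular foliation. A nonzero linear form on $\FF$ is \textbf{integrable}
if its kernel is closed under brackets. A nowhere vanishing one-form on a
Euclidean ball is \textbf{$\varepsilon$-straight} if its normalization
stays within $\varepsilon$ of a constant unit covector. Straightness will
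tell us from which corner to integrate an unstable equation, so we carry
it through the induction.

\begin{proposition}
\label{prop:leaf}
Let $\Theta$ be a finite set of integrable forms, $U$ a sufficiently
small neighbourhood, and $\varepsilon>0$. For some $n\leq e^2$ there are,
on the open unit ball $B\subseteq\R^n$, a smooth map $\Phi:B\to U$
tangent to $\FF$, smooth vector fields $\hat\xi_j$ with
$d\Phi(\hat\xi_j)=\xi_j$, and a nonzero
$\varphi\in C_c^\infty(\varepsilon B)$, such that
$\|D_{\hat\xi_j}\varphi\|\leq\varepsilon\|\varphi\|$ for all $j$ and
$\Phi^*\theta$ is $\varepsilon$-straight for all $\theta\in\Theta$.
\end{proposition}

\begin{proof}
If $\FF=0$ we take $n=0$. Otherwise we use induction on $e$. Let $\OO$ be
the largest proper convex subring of $\kk$. It has rank one, so it
defines an absolute value $|\cdot|$. The residue field $\bar\kk$ is real
closed of transcendence degree less than $e$. For $0<f\leq1$, smallness
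applied to $f^{1/k}$ gives $|\xi_jf/f|\leq|f|^{-1/k}$ for all $k$. Hence
the $\xi_j$ are bounded. The induced derivations $\bar\xi_j$ are small.

\emph{Step 1: the residue algebroid.} By Lemma~\ref{lem:lattice}(a), the
$\xi_j$ and their iterated brackets span a finitely generated
$\OO$-module $\LL$. Choose a basis $\eta_1,\dots,\eta_r$, and write
\[
[\eta_i,\eta_j]=\sum c_{ij}^k\eta_k,\qquad \xi_j=\sum b_{ji}\eta_i,
\qquad c_{ij}^k,\,b_{ji}\in\OO.
\]
The reduction $\bar\LL$ is a Lie algebroid over $\bar\kk$. Its anchor
maps onto the foliation $\bar\FF$ generated by the $\bar\xi_j$. We claim
that the kernel $\mathfrak g$ of the anchor is solvable.

Let $\eta,\eta'$ lift elements of $\mathfrak g$, and write $\eta f=af$,
$\eta'f=a'f$ for $f\neq0$. Then $[\eta,\eta']f=(\eta a'-\eta'a)f$ has
absolute value less than $|f|$. Suppose that the derived series of
$\mathfrak g$ ends in $\mathfrak p\neq0$. We can lift a basis of
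$\mathfrak p$ to derivations $\gamma_i$ with $|\gamma_if|<|f|$ for all
$f\ne0$. Each $\gamma_i$ is an $\OO$-combination of the
$[\gamma_j,\gamma_k]$ modulo $\pi\LL$, for some $|\pi|<1$. If
$M=\max|\gamma_if|$ is nonzero, then $|[\gamma_j,\gamma_k]f|<M$, whence
$M\leq|\pi||f|$. Brackets of length $\ell$ in the $\gamma_i$ thus have
norm at most $|\pi|^\ell$, and they vanish in $\bar\LL$ for large $\ell$.
So $\mathfrak p$ is both perfect and nilpotent, a contradiction.

\emph{Step 2: approximation.} Choose a transcendence basis $(u,w)$ in
$\OO$ such that $(\eta_iu_j)$ is an invertible $r\times r$ matrix. The
leaves of $\FF$ are the solutions of an integrable system
$dw=\sum_jH_j(u,w)du_j$. Its linearization is the flat connection with
matrices $A_i=\sum_j(\eta_iu_j)\partial_wH_j$. Over the completion of
$\kk$, Lemma~\ref{lem:turrittin} gives a change of basis $G_0$ and closed
forms $\lambda_l$.

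Take $\kk_1$ as in Lemma~\ref{lem:dense}, and $z\in\kk_1$ with $z>0$,
$|z|<1$. Call the block $l$ \emph{fast} if $\max_i|\lambda_{l,i}|>1$. In
that case write $\lambda_l=\mu_l\theta_l$ with $0<\mu_l\in\kk_1$ and
$\max_i|\theta_{l,i}|=1$. Normalize the forms in $\Theta$ in the same way.
The identity $\theta\wedge d\theta=0$ passes to residues, so we obtain a
finite set $\Theta'$ of integrable forms on $\bar\LL$.

From now on, $C$ denotes integers that depend only on these data, and $N$
is an integer much larger than all of them. Consider the finitely many
elements of $\kk$ introduced so far, including $\eta_iu$, $\eta_iw$ and
the entries of $(\eta_iu_j)^{-1}$, as Nash functions of $(u,w)$. On a ball
of radius $z^C$ about $(u,w)$, which lies in $U$, they and their
derivatives up to order six are bounded by $z^{-C}$. Choose
$(u^\flat,w^\flat)$ and a matrix $G$ over $\kk_1$ within $|z|^N$ of
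$(u,w)$ and $G_0$. Put $g^\flat=g(u^\flat,w^\flat)\in\kk_1$. The same
bounds hold about $(u^\flat,w^\flat)$, and hence at every point of some
neighbourhood $U_1$ for $\kk_1$.

Approximating the values of $\eta_i$ on a transcendence basis of $\kk_1$,
we obtain derivations $\eta_i^\flat$ of $\kk_1$ with
$|\eta_if-\eta_i^\flat f|\leq|z|^N|f|$ for all $f\in\kk_1$. They are
bounded and have residues $\bar\eta_i$. The following have norm at most
$|z|^{N-C}$:
\begin{itemize}
\item the derivations
$\epsilon_{ij}=[\eta_i^\flat,\eta_j^\flat]-\sum(c_{ij}^k)^\flat\eta_k^\flat$;
\item the differences $\eta_i^\flat u^\flat-(\eta_iu)^\flat$ and
$\eta_i^\flat w^\flat-(\eta_iw)^\flat$;
\item the off-diagonal blocks of
$T_i=G^{-1}(A_i^\flat G-\eta_i^\flat G)$.
\end{itemize}
Replace each $\theta_{l,i}$ by a close element of $\kk_1$. The symmetric
part of the $l$-th diagonal block of $T_i$ is then $\mu_l\theta_{l,i}$
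modulo $\OO$ for a fast block, and has entries in $\OO$ otherwise.

By Lemma~\ref{lem:lattice}(a), the entries of $u^\flat$, $w^\flat$ and
$z^CG$ belong to a finite family $f_a\in\OO\cap\kk_1$ such that
\begin{equation}
\label{eq:lin}
d(\eta_i^\flat f_a)=\sum\nolimits_bM_{iab}\,df_b,\qquad
M_{iab}\in\OO\cap\kk_1.
\end{equation}
Let $S\subset\OO\cap\kk_1$ be a finite set that contains $z$,
$\eta_i^\flat z/z$, the $f_a$, the $M_{iab}$, the $\theta_{l,i}$, the
bounded remainders in the symmetric parts above, and $g^\flat$ whenever
$g$ is one of $c_{ij}^k$, $b_{ji}$, $\theta(\eta_i)$. We also put into $S$
the entries of $z^CG^{-1}$ and $z^CT_i$, and $z^{C-N}$ times each of the
listed errors, with $\epsilon_{ij}$ evaluated on the $f_a$. Shrink $U_1$
so that all these identities and the inequalities $z,\mu_l>0$ hold on it.
Let $\bar U$ be given by Lemma~\ref{lem:flow} for the $\eta_i^\flat$.
After shrinking it, $\bar\LL$ is a regular Lie algebroid on $\bar U$ with
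solvable isotropy, and each form in $\Theta'$ vanishes on $\mathfrak g$
either everywhere or nowhere.

\emph{Step 3: the parameter domain.} Those forms in $\Theta'$ that vanish
on $\mathfrak g$ are integrable forms on $\bar\FF$. Apply the induction
hypothesis to them and to the $\bar\xi_j$, with a very small tolerance.
We get $\bar\Phi:\bar B\to\bar U$, lifts of the $\bar\xi_j$, and a
function $\bar\varphi$. Passing to a concentric ball, we may assume that
everything is smooth up to the boundary. Taking brackets of the lifts
shows that $d\bar\Phi$ maps onto $\bar\FF$.

The pullback of $\bar\LL$ to $\bar B$ is a transitive Lie algebroid over
a ball, so it is trivial \cite[Sec.~8.2]{mackenzie}. It is therefore the
algebroid of right invariant vector fields on $\bar B\times\Gamma$, for a
simply connected solvable group $\Gamma$ of dimension at most $r$. This
yields invariant, pointwise independent one-forms $\vartheta^i$ on
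$\bar B\times\Gamma$ with
\begin{equation}
\label{eq:MC}
d\bar\Phi=\sum\vartheta^i\bar\eta_i,\qquad
d\vartheta^k=-\tfrac12\sum\bar c_{ij}^k\,\vartheta^i\wedge\vartheta^j.
\end{equation}
It also yields invariant vector fields $\hat\xi_j$ that project to the
given lifts and satisfy $\vartheta^i(\hat\xi_j)=\bar b_{ji}$. Since
$\Gamma$ is amenable, its regular representation has almost invariant
vectors \cite[App.~G]{bhv}. Truncating and smoothing one, we find a
compactly supported half-density $\varphi_\Gamma$ whose derivatives along
a basis of right invariant fields are arbitrarily small relative to its
norm. Thus $\varphi=\bar\varphi\otimes\varphi_\Gamma$ makes
$\|D_{\hat\xi_j}\varphi\|/\|\varphi\|$ as small as we wish.

We now straighten the forms $\alpha=\sum\bar\theta_i\vartheta^i$, for
$\bar\theta\in\Theta'$. Those pulled back from $\bar B$ are already
straight. For the others, $\ker\alpha$ is an invariant foliation that
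meets the fibre over $0$ in the cosets of a connected subgroup $\Gamma_0$
of codimension one. Parallel transport inside $\ker\alpha$ shows that
$\alpha$ is proportional to $dF$, where
$F(s,\gamma)=F_0(s)\cdot\gamma\in\Gamma_0\backslash\Gamma$. As $\Gamma$ is
solvable, this quotient is a line on which $\Gamma$ acts transitively by
affine maps \cite{hofmann}.

Use global coordinates of the second kind $(t',t'')$ on $\Gamma$, where
the last factors, with coordinates $t''$, parametrize $[\Gamma,\Gamma]$.
These act by translations, so $F=F_1(s,t')+\beta\cdot t''$. If $\beta=0$,
the whole group acts by translations and $F=F_0(s)+\beta'\cdot t'$ with
$\beta'\neq0$. Rescale $t'$ by a large factor and then $t''$ by a much
larger one. On the unit ball of the new coordinates all forms $\alpha$ are
as straight as we wish, and the support of $\varphi$ is as close to $0$ as
we wish. The dimension is $n\leq(e-1)^2+r\leq e^2$.

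Given at most $e$ unit vectors in $\R^n$, a random rotation makes all
their coordinates larger in modulus than a positive constant depending
only on $e$, with positive probability. So we may assume that all
components of the forms $\alpha_l$ belonging to fast blocks are nowhere
zero. Let $Q$ be the closed cube of side $n^{-1/2}$ centred at $0$. For
each fast block there is a vertex $v_l$ such that, at every point of $Q$,
\begin{equation}
\label{eq:vertex}
\alpha_l(x-v_l)\leq-\delta\|x-v_l\|\qquad(x\in Q)
\end{equation}
for some $\delta>0$. For the other blocks let $v_l$ be any vertex.

\emph{Step 4: an approximate leaf.} Lemma~\ref{lem:flow} gives maps
$\Psi_\nu:Q\to U_1$. We regard elements of $\kk_1$ as functions on $Q$
through $\Psi_\nu$. The numbers $z_\nu=z(0)$ tend to zero, and
$(z/z_\nu)^{\pm1}$ is bounded in $C^\infty$ since
$\eta_i^\flat z/z\in S$. Call a sequence \emph{negligible} if it is
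$O(z_\nu^{N-C})$ in $C^3(Q)$. The errors from Step~2 are negligible.

We use the variation equation for paths in a Lie algebroid
\cite{crainic.fernandes}. Put $a^i(\tau,x)=\vartheta^i_{\tau x}(x)$. For
$V\in\R^n$ solve
\[
\dot\beta^k=\partial_Va^k-\sum(c_{ij}^k)^\flat a^i\beta^j,\qquad
\beta(0)=0,
\]
and set $\vartheta^k_{\nu,x}(V)=\beta^k(1)$. By \eqref{eq:MC},
$\vartheta_\nu\to\vartheta$ in $C^\infty$. The vector
$E=\partial_V[\Psi_\nu(\tau x)]-\sum\beta^k\eta_k^\flat$ vanishes at
$\tau=0$ and satisfies
\[
\frac{d}{d\tau}E(f_a)=\sum a^iE(\eta_i^\flat f_a)
-\sum a^i\beta^j\epsilon_{ij}f_a .
\]
By \eqref{eq:lin}, this is a linear system with bounded coefficients and
negligible forcing. Hence $df_a-\sum\vartheta_\nu^i\eta_i^\flat f_a$ is
negligible. It follows that $\Phi^0=(u^\flat,w^\flat):Q\to U$ satisfies
$d\Phi^0=\sum\vartheta_\nu^i\eta_i(\Phi^0)$ up to a negligible error.

\emph{Step 5: a true leaf.} We look for
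$\Phi=(u^\flat,w^\flat+G\zeta)$. Let $T=\bigoplus T^{(l)}$ be the block
diagonal part of $\sum\vartheta_\nu^iT_i$. The defect of $\Phi$ is
\[
\Omega=G^{-1}\Phi^*\Big(dw-\sum H_jdu_j\Big)=d\zeta-T\zeta-\mathcal N(\zeta).
\]
By Step~4 and Taylor's formula, $\mathcal N$ is the sum of an affine term
with negligible coefficients and a quadratic remainder with coefficients
$O(z_\nu^{-C})$.

For a vector valued one-form $\omega$, define $(\mathcal K\omega)_l(x)$ by
solving $d\zeta_l=T^{(l)}\zeta_l+\omega_l$ along the segment from $v_l$ to
$x$, with initial value zero. By \eqref{eq:vertex}, the symmetric part of
$T^{(l)}(x-v_l)$ is bounded above uniformly in $\nu$. So the forward
propagators along these segments are uniformly bounded. Differentiating
Duhamel's formula shows that $\mathcal K$ has norm $O(z_\nu^{-C})$ in
$C^2(Q)$. Thus $\mathcal K\mathcal N$ is a contraction of the ball of
radius $z_\nu^{N/2}$ in $C^2(Q)$ for large $\nu$. Let $\zeta$ be its fixed
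point.

By construction, $\Omega_l$ vanishes on the segments issuing from $v_l$.
Integrability of $\FF$ gives $d\Omega=(T+o(1))\wedge\Omega$. Therefore
$y(\tau)=\Omega_{l,\,v_l+\tau(x-v_l)}(\tau V)$ satisfies, for unit vectors
$V$,
\[
\dot y=T^{(l)}(x-v_l)\,y+o(1)\sup\nolimits_Q\|\Omega\|,\qquad y(0)=0.
\]
The bound on the propagators gives $\sup\|\Omega\|\leq o(1)\sup\|\Omega\|$.
So $\Omega=0$ for large $\nu$. Hence $\Phi$ is tangent to $\FF$, and it is
smooth because it solves a smooth Pfaffian system.

Write $d\Phi=\sum\tilde\vartheta_\nu^i\eta_i$. Comparing $u$-components
shows that $\tilde\vartheta_\nu\to\vartheta$ in $C^1$. Likewise
$b_{ji}\circ\Phi$ and $\theta(\eta_i)\circ\Phi$ converge in $C^1$ to the
pullbacks of their residues. The $\vartheta^i$ are independent, so a
$C^1$-small change of $\hat\xi_j$ achieves $d\Phi(\hat\xi_j)=\xi_j$. The
estimate on $\varphi$ and the straightness of $\Phi^*\theta$ persist for
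large $\nu$. Restricting to the ball inscribed in $Q$ and dilating
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take $\Phi$, $\hat\xi_j$ and $\varphi$ from Proposition~\ref{prop:leaf}
with tolerance $\varepsilon/3$; we may assume that $\varphi$ is real. The
map $\Phi$ is a submersion into a leaf. A ball is simply connected, so on
a slightly smaller ball $B'$ we can lift $\Phi$ to the nearby leaves. This
gives a submersion $\tilde\Phi:B'\times\Sigma\to U$, where $\Sigma$ is a
small transversal disc. The $\hat\xi_j$ extend to lifts of $\xi_j$ tangent
to the slices $B'\times\{\sigma\}$. Multiplying $\varphi$ by a bump
function of sufficiently small support in $\Sigma$, we get $\tilde\varphi$
with
$\|D_{\hat\xi_j}\tilde\varphi\|\leq\frac\varepsilon2\|\tilde\varphi\|$.

The direct image $p$ of the density $\tilde\varphi^2$ is smooth and
compactly supported. Also $\dv(p\xi_j)$ is the direct image of
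$2\tilde\varphi D_{\hat\xi_j}\tilde\varphi$. The Cauchy--Schwarz
inequality on the fibres gives
\[
\int_{p>0}\frac{(\dv p\xi_j)^2}{4p}\leq
\|D_{\hat\xi_j}\tilde\varphi\|^2\leq\frac{\varepsilon^2}{4}\int p .
\]
For $\psi=\sqrt{p+\delta}-\sqrt\delta$ we have
$D_{\xi_j}\psi=\dv(p\xi_j)/(2\sqrt{p+\delta})+O(\sqrt\delta)$ on the
support of $p$. So $\psi$ has the required property for small $\delta>0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $c$ be as in Theorem~\ref{thm:main}(i), and put $K=\R(q)$. We can
write $c=-\sum\partial_ka^{kl}\partial_l+V$. Testing on rapidly
oscillating functions shows that the matrix $(a^{kl})$ is positive
semidefinite. By diagonalization and Artin's theorem, it equals
$\sum_{j=1}^m\xi_j\otimes\xi_j$ for some rational vector fields $\xi_j$.
Hence $c=\sum D_{\xi_j}^*D_{\xi_j}-\omega_0$ with $\omega_0\in K$. For
every $X\in K^m$,
\begin{equation}
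\label{eq:riccati}
c=\sum_j(D_{\xi_j}+X_j)^*(D_{\xi_j}+X_j)-\omega_X,\qquad
\omega_X=\omega_0-\sum_j(\xi_jX_j-X_j^2).
\end{equation}
Given an ordering of $K$ in which $\omega=\omega_X$ is positive, we put,
in the real closure,
\[
\eta_j=\frac{\xi_j}{\sqrt\omega},\qquad
\lambda_j=\frac1{\sqrt\omega}\Big(\frac{\xi_j\omega}{2\omega}-2X_j\Big).
\]

\begin{lemma}
\label{lem:negative}
If all $\eta_j$ are small, then $\sum\lambda_j^2$ exceeds every real
number less than $4$.
\end{lemma}

\begin{proof}
Otherwise there is a neighbourhood on which $c$ is nonnegative,
$\omega>0$ and $\sum\lambda_j^2\leq4-\delta$ for some $\delta>0$. For
$\psi$ supported there, \eqref{eq:riccati} gives
\[
\langle c\,\omega^{-1/2}\psi,\omega^{-1/2}\psi\rangle
=\sum\nolimits_j\|D_{\eta_j}\psi-\tfrac12\lambda_j\psi\|^2-\|\psi\|^2 .
\]
By Theorem~\ref{thm:real}, the right side can be made negative.
\end{proof}

We recall some of Prestel's theory \cite{prestel}. A \textbf{semiordering}
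of $K$ is a set $S\ni1$ that is closed under addition and under
multiplication by squares, with $S\cup-S=K$ and $S\cap-S=\{0\}$. A set
with the first three properties that omits $-1$ is contained in a
semiordering. The $S$-finite elements form a valuation ring with residue
field $\R$, whose maximal ideal consists of the $S$-infinitesimals. For
real $t>0$, one has $a>_St$ if and only if $0<_S1/a<_S1/t$.

\begin{lemma}
\label{lem:semi}
For every semiordering $S$ of $K$ there is $X\in K^m$ with
$\omega_X\leq_S0$.
\end{lemma}

\begin{proof}
Suppose that $\omega_X>_S0$ for all $X$. Fix $X$ and put
$\omega=\omega_X$. Then $S'=\omega S$ is again a semiordering. Let
$(A,\mm)$ and $(A',\mm')$ be the valuation rings of $S$ and $S'$. Since
$\omega\in S'$, the Baer--Krull theorem gives an ordering with valuation
ring $A'$ in which $\omega>0$. We work in its real closure.

Let $E=K\omega^{-1/2}$. The operators $L_j=\eta_j+\lambda_j$ map $E$ to
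$K$. For $f_j\in E$ and $Y_j=\sqrt\omega f_j$ we compute
\begin{equation}
\label{eq:one}
\omega_{X+Y}/\omega=1-\sum\nolimits_j(L_jf_j-f_j^2)>_{S'}0 .
\end{equation}
Take a single nonzero component $tf$, with $t\in\R$ and $0\ne f\in E$, and
divide $\omega_{X+Y}$ by the square $(\sqrt\omega f)^2$ instead. Dropping
the index $j$, we get
\begin{equation}
\label{eq:two}
f^{-2}-t\,f^{-2}Lf+t^2>_S0 .
\end{equation}
For $0\ne f\in E$ and real $t>0$, the conditions $f^2<_{S'}t$,
$f^{-2}>_S1/t$ and $f^2<_St$ are equivalent. Hence
\[
I=\{f\in E:f^2\in\mm'\}=\{f\in E:f^2\in\mm\}
\]
is a module over the ring $A_1$ generated by $A$ and $A'$. Applying
\eqref{eq:one} to all real multiples of $f$ shows that
$L(I)\subseteq\mm'$.

\emph{Case 1: no $f\in E$ has $f^2$ a unit of $A'$.} Then $1/f\in I$ for
every $f\in E\setminus I$. Let $a\in A_1$ and $f\in I$. The elements
\[
L(af)=aLf+f\eta a,\qquad L(a^2f)=a(aLf+2f\eta a)
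\]
lie in $\mm'$. Either $a$ or $1/a$ is in $A'$, and in both cases it follows
that $aLf$ and $f\eta a$ lie in $\mm'$. The first fact shows that $Lf$ is
in the maximal ideal of $A_1$, so $L(I)\subseteq\mm$. The second shows
that $\eta a\in I$, for otherwise we could take $f=1/\eta a$.

If $\lambda\notin I$, then $\lambda^{-2}L\lambda=2-L(1/\lambda)$ lies in
$2+\mm$. This contradicts \eqref{eq:two} with $f=\lambda$ and $t=1$. So
$\lambda\in I$, and $\eta f=Lf-\lambda f\in\mm'$ for $f\in I$. The finite
elements of $K(\sqrt\omega)$ are $A'+I$. Thus all $\eta_j$ are small and
all $\lambda_j$ are infinitesimal, which contradicts
Lemma~\ref{lem:negative}.

\emph{Case 2: $f_0^2$ is a unit of $A'$ for some $f_0\in E$.} Then it is a
unit of $A$ as well. So $I=f_0\mm'=f_0\mm$, and $A'=A$. By
\eqref{eq:one}, $Lf_0$ is finite. For $0\neq a\in\mm$, apply
\eqref{eq:two} to $f=f_0/a$ with small $t$ of either sign. It shows that
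\[
f^{-2}Lf=af_0^{-2}Lf_0-f_0^{-1}\eta a
\]
is infinitesimal, and hence so is $\eta a$. Therefore the derivation
$f_0\eta$ of $K$ is small, and $\eta$ is small on the real closure. Also
$\lambda=(Lf_0-\eta f_0)/f_0$ is finite. Now take $f_j=\lambda_j/2$ in
\eqref{eq:one}, so that $X_j+Y_j=\xi_j\omega/4\omega$. Comparing with
Lemma~\ref{lem:negative}, we find
\begin{equation}
\label{eq:critical}
\sum\nolimits_j\lambda_j^2\in4+\mm,\qquad\omega_{X+Y}/\omega\in\mm .
\end{equation}

Thus Case~2 occurs for every $X$, always with the valuation ring $A$.
Starting from $X^0=0$, define $\omega_n=\omega_{X^n}$ and
$X_j^{n+1}=\xi_j\omega_n/4\omega_n$. Put $h_n=\omega_n/\omega_{n-1}$. By
\eqref{eq:critical}, for $n\geq1$,
\[
h_n\in\mm,\qquad
\frac1{\omega_n}\sum_j\Big(\frac{\xi_jh_n}{h_n}\Big)^2\in16+\mm .
\]
The value group of $A$ has rational rank at most $d$. So some finite
product $h=\prod_{n\geq n_0}h_n^{k_n}$ with $k_{n_0}\neq0$ is a unit.
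Since $\omega_n/\omega_{n_0}\in\mm$ for $n>n_0$, the element
$\omega_{n_0}^{-1}\sum_j(\xi_jh/h)^2$ lies in $16k_{n_0}^2+\mm$. This
contradicts the smallness of the derivations $\xi_j/\sqrt{\omega_{n_0}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). If some $\omega_X$ is zero, then \eqref{eq:riccati} gives (ii)
with $n=1$. Otherwise, by Lemma~\ref{lem:semi}, no semiordering contains
all the $\omega_X$. Hence
\[
-1=\sigma+\sum\nolimits_{i=1}^ns_i^2\,\omega_{X^{(i)}}
\]
for a sum of squares $\sigma$, some $X^{(i)}\in K^m$ and nonzero
$s_i\in K$. Put $w_i=-\omega_{X^{(i)}}$ and clear the denominators of the
$s_i$. Then \eqref{eq:riccati} gives (ii).

Assume (ii). Remove a hypersurface that contains all poles, the zeros of
the $s_i$, and the zeros of those $w_i$ that are not identically zero. On
each component of the complement the $w_i$ have constant sign, and at
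least one of them is nonnegative. By \eqref{eq:cert}, $c$ is nonnegative
on that component. Since $c$ is local, (i) follows.

Finally,
\[
\sum_is_ics_i=\sum_{i,j}(a_{ij}s_i)^*(a_{ij}s_i)+\sum_is_i^2w_i .
\]
After multiplying all $s_i$ by a suitable nonzero polynomial, the
operators $a_{ij}s_i$ lie in $\WW(d)$ and the last term is a sum of squares
of polynomials.
\end{proof}

\begin{remark}
Put $\chi_i=s_i/(\sum_ks_k^2)^{1/2}$. The identity
$\sum_i\chi_ic\chi_i=c+\sum_{i,j}(\xi_j\chi_i)^2$ shows that the right side
is a sum of hermitian squares with a single polynomial denominator. To
obtain a single denominator for $c$ itself, one would have to absorb the
last term by a Hardy inequality with a rational certificate. We have not
proved that this is possible.
\end{remark}

\end{document}
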